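\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb}
\usepackage{paralist}
\usepackage[british]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hF}{\hat{\mathcal{F}}}
\newcommand{\hX}{\hat X}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dir}[2]{{\uparrow_{#1}^{#2}}}

\title[Alexandrov spaces with continuous quasigeodesic flows]{On the structure of Alexandrov spaces \\ with continuous quasigeodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

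\begin{document}

\begin{abstract}
We prove that an Alexandrov space with a continuous quasigeodesic flow is a topological orbifold outside a closed set of codimension at least three, and we show that this codimension is optimal. No regularity is assumed, and the space may have boundary. At every point the space of directions is the join of a round sphere with a space of diameter at most $\pi/2$, and its complete geodesics are periodic. Moreover, a continuous quasigeodesic flow is always unique. In dimension two we obtain a necessary and sufficient condition for its existence.
\end{abstract}

\maketitle

\section{Introduction}

A geodesic on a singular space can run into a point beyond which it cannot be continued. In Alexandrov geometry this defect is repaired by quasigeodesics, which exist in every direction and for all times \cite{PP95,Pe07}. On a convex body they are the billiard trajectories. The price is that a quasigeodesic is not determined by its initial direction. For almost every direction there is no ambiguity, by the work of Kapovitch--Lytchak--Petrunin \cite{KLP21} and Bru\`e--Mondino--Semola \cite{BMS23}. But the resulting flow is in general discontinuous, since trajectories which pass a singularity on different sides tend to separate.

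Lange \cite{La22} raised the question of which Alexandrov spaces carry an everywhere defined and continuous quasigeodesic flow, see Section \ref{sub:flows} for the definition. Quotients of Riemannian manifolds by compact isometry groups do \cite{LT10}, and so do convex bodies with positively curved $\mathcal C^{2,1}$ boundary \cite{La22}. In the other direction, Lange showed that continuity forces all tangent cones to be orbifolds for convex polytopes, for their boundaries, and for planar convex bodies. These spaces are assembled from flat pieces. A general Alexandrov space is much wilder: its singular set can be dense \cite{OS94}, and its singularities of codimension two can form a Cantor set \cite{LN20}. Our main result is a structure theorem in this generality.

For an Alexandrov space $X$ let $X^k$ be the set of points whose tangent cone splits off $\R^k$ but not $\R^{k+1}$. We call $p$ an \emph{orbifold point} if $T_pX$ is the quotient of $\R^n$ by a finite orthogonal group, and if there is a homeomorphism from a neighbourhood of $p$ onto $T_pX$ under which corresponding points have isometric tangent cones.

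\begin{maintheorem}\label{thm:A}
Let $X$ be an $n$-dimensional Alexandrov space, with or without boundary, that admits a continuous quasigeodesic flow.
\begin{compactenum}[(i)]
\item For $p\in X^k$, $k<n$, the cone $T_pX$ is the product of $\R^k$ and the cone over a space of diameter at most $\pi/2$.
\item The sets $X^0\cup\ldots\cup X^k$ are closed, and $X^k$ is locally bi-Lipschitz to a closed subset of $\R^k$. The set $X^n$ is an open and convex $\mathcal C^1$ manifold with a continuous Riemannian metric.
\item Every point outside the closed set $Z=X^0\cup\ldots\cup X^{n-3}$, which has Hausdorff dimension at most $n-3$, is an orbifold point.
\end{compactenum}
\end{maintheorem}

For instance, in dimension three $X$ is an orbifold away from a discrete set. The closest earlier results concern spaces that are given as quotients. For orbit spaces of isometric actions, part (iii) is known from the work of Lytchak and Thorbergsson \cite{LT10}. For base spaces of submetries, Kapovitch and Lytchak proved (i) and a stronger form of (ii) \cite{KL22}. In both cases the structure is inherited from a smooth total space. In Theorem \ref{thm:A} it comes from the dynamics alone. In fact, a total space need not exist, as the next result shows.

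\begin{maintheorem}\label{thm:B}
\begin{compactenum}[(i)]
\item In the situation of Theorem \ref{thm:A} every space of directions $\Sigma_p$ has an isometric involution $\iota$ such that $c(t+\pi)=\iota c(t)$ for every complete unit speed geodesic $c$ of $\Sigma_p$. If $p\in\partial X$, this holds for the projections of the complete geodesics of the double of $\Sigma_p$.
\item Conversely, let $B$ be a closed Riemannian manifold of dimension at least two and curvature at least one that has such an involution. Then $\R^k\times C(B)$ is a tangent cone of a compact Alexandrov space with a continuous quasigeodesic flow.
\item For each $n\geq3$ there are such spaces of dimension $n$ in which $Z$ is a nonempty $(n-3)$-manifold, and in which no tangent cone at a point of $Z$ is a quotient of a Euclidean space by a compact orthogonal group.
\end{compactenum}
\end{maintheorem}

Lange conjectured that a convex body with a continuous flow has only orbifold tangent cones \cite[Conjecture~1.1]{La22}. Theorem \ref{thm:A} yields this conclusion up to codimension two for all Alexandrov spaces, and by Theorem \ref{thm:B} it fails beyond that in this class. It already fails for convex hypersurfaces in $\R^4$, see Section \ref{sec:examples}. We do not discuss the special case of convex bodies in higher codimension.

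In dimension two we can answer the existence question. As in \cite{La22}, a direction is called \emph{bifurcating} if two quasigeodesics start in it which do not agree on any initial interval.

\begin{maintheorem}\label{thm:C}
An Alexandrov surface admits a continuous quasigeodesic flow if and only if each of its tangent cones is a cone of angle $2\pi/m$ or a sector of angle $\pi/m$ for some integer $m\geq1$, and no direction is bifurcating.
\end{maintheorem}

The second condition is a statement about all quasigeodesics, whereas a flow consists only of a selection of them. So on a surface a bifurcation can never be avoided by a clever selection.

Finally, we settle the uniqueness problem discussed in \cite[Section~4.3]{La22}. The second part of the following theorem answers \cite[Question~5.7]{La22} for convex bodies without corners.

\begin{maintheorem}\label{thm:D}
An Alexandrov space admits at most one continuous quasigeodesic flow, and this flow is reversible. A segment of a flow line in $X^n\cup X^{n-1}$ either lies in $\partial X$ or meets $\partial X$ only transversally. On a convex body with $\mathcal C^1$ boundary and a continuous flow no quasigeodesic escapes from the boundary.
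\end{maintheorem}

In particular, the accumulation of bounces discovered by Halpern \cite{Hal77} is the only obstruction to continuity for planar convex tables with $\mathcal C^1$ boundary.

One difficulty in the proofs is that continuity has no modulus, so that it need not pass to tangent cones. What does pass to a tangent cone is a scattering law: the direction from which a trajectory arrives determines the direction in which it leaves. Together with convexity this gives the diameter bound. A second difficulty is to show that an edge which is visible in a tangent cone is really present in the space, and is not rounded off at a smaller scale. For this we count the short loops of the flow with signs. The count is constant on the regular set. It is $m-1$ beside an edge of angle $2\pi/m$, but there are no short loops at the maximum of a strictly concave function.

The role of link geodesics of length $\pi$ is familiar from smooth conic manifolds \cite{MW04}. A statement similar to Theorem \ref{thm:B}, (i) was proved for analytic cones which do not diffract waves in \cite{GW22}. We point out that our results do not amount to a classification in dimensions $n\geq3$. In particular, we do not show that the strata of codimension at least three are manifolds, see Question \ref{qst:strata}.

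\subsection{Structure of the paper}
Section \ref{sec:prelim} contains the background and a lemma that compares directions at different scales. In Section \ref{sec:cones} we prove uniqueness and describe the tangent cones. The strata and the behaviour of the flow at the boundary are the subject of Section \ref{sec:strata}, and the proof of Theorem \ref{thm:A} is completed in Section \ref{sec:codim2}. Surfaces are treated in Section \ref{sec:surfaces}. The examples in Section \ref{sec:examples} can be read directly after Section \ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Alexandrov spaces}
Throughout, $X$ is a complete Alexandrov space of finite dimension $n\geq2$ and, after rescaling, of curvature $\geq-1$. General references are \cite{BGP92,Pe07}. For elements of a Euclidean cone we write $|u|$ for the distance to the vertex and $\langle u,v\rangle=|u||v|\cos\angle(u,v)$. The maximal Euclidean factor of a cone is called its \emph{axis}. The direction of a shortest path $[pq]$ at $p$ is denoted by $\dir pq$. Geodesics are locally shortest, have unit speed, and are \emph{complete} if they are defined on $\R$. A point is \emph{regular} if its tangent cone is $\R^n$. The inner points of a shortest path that starts at a regular point are regular \cite{Pe98}.

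The \emph{density} $\theta(p)$ is the ratio of the volumes of the unit balls in $T_pX$ and $\R^n$. It is lower semicontinuous, also along noncollapsing convergent sequences of spaces. A \emph{blow-up at $p$} is a limit of pointed spaces $(\lambda_iX,p_i)$ with $\lambda_i\to\infty$ and $p_i\to p$. It is nonnegatively curved, its balls have at least $\theta(p)$ times the Euclidean volume, and it splits off $\R^k$ if $T_pX$ does.

If $\partial X\neq\emptyset$, let $\hX$ be the double of $X$, which is an Alexandrov space without boundary \cite{Per91}. We write $\pr:\hX\to X$ for the projection and $\sigma$ for the reflection, and we call $\partial X\subset\hX$ the \emph{mirror}. If $\partial X=\emptyset$, we set $\hX=X$. In local arguments at points off the mirror all references to $\sigma$ are to be ignored.

We need the following two results. The first combines \cite[Theorem~1.6]{KLP21} and \cite[Theorem~1.2]{BMS23}.

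\begin{thm}\label{thm:ae}
In an Alexandrov space without boundary almost every direction is the initial direction of a complete geodesic.
\end{thm}

Exponential maps are surjective and locally Lipschitz on their domains. So almost every pair of points is joined by a shortest path that extends to a complete geodesic.

\begin{lem}[{\cite[Lemma~3.6]{Per93}, \cite[Lemma~4.2]{Ka02}, \cite[Section~7]{Pe07}}]\label{lem:concave}
Let $(Y_i,z_i)\to(Y,z)$ be a noncollapsing convergent sequence of Alexandrov spaces without boundary. Then for some $r>0$ and all large $i$ there are strictly concave functions on $B(z_i,r)$ that converge uniformly to a function with a strict maximum at $z$.
\end{lem}

\subsection{Quasigeodesics}
A unit speed curve $\gamma$ is a \emph{quasigeodesic} if $h\circ\gamma$ is $\lambda$-concave for every locally defined $\lambda$-concave function $h$. Near $\partial X$ the concavity condition is imposed on $h\circ\pr$. We use the following facts from \cite{PP95} and \cite[Section~5]{Pe07}.
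\begin{compactenum}[(Q1)]
\item Quasigeodesics exist in every direction and for all times. They have unit forward and backward tangent vectors $\gamma^+$ and $\gamma^-$, which are \emph{polar}, that is, $\langle\gamma^+,w\rangle+\langle\gamma^-,w\rangle\geq0$ for all $w$. Quasigeodesics can be concatenated along polar directions.
\item The hinge comparison holds for a hinge formed by a shortest path and a quasigeodesic. In particular, a quasigeodesic that starts in the direction of a shortest path follows it to its end.
\item Limits of quasigeodesics are quasigeodesics, also under noncollapsing convergence of spaces.
\end{compactenum}
Polar vectors have opposite components in the axis. Hence, in $\R^n$ and in a half-space a direction has only one polar direction.

On a Euclidean cone the function $\pm|x|^2/2$ is $\pm1$-concave. So every quasigeodesic in a cone satisfies
\begin{equation}\label{eq:cone}
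|\gamma(t)|^2=|\gamma(0)|^2+2at+t^2\qquad\text{with } |a|\leq|\gamma(0)|.
\end{equation}
In particular, a quasigeodesic loop at $x$ has length at most $2|x|$. The limit of $\gamma(t)/|t|$ for $t\to\pm\infty$ is called an \emph{asymptotic direction} of $\gamma$.

\begin{lem}\label{lem:neck}
Let $(\lambda_iX,p_i)\to(C,o)$ be a blow-up at $p$ which is isometric to $(T_pX,0)$. After passing to a subsequence there is an isometry $I:\Sigma_p\to\Sigma_oC$ with the following property. Suppose that quasigeodesics $\gamma_i:[0,\infty)\to X$ converge to $\gamma$ in $X$ and, after rescaling, to $\gamma_\infty$ in $C$. Then $\gamma_\infty$ has asymptotic direction $I(\gamma^+(0))$. For the standard convergence $(\lambda_iX,p)\to T_pX$ the map $I$ is the identity.
\end{lem}
\begin{proof}
Choose countably many points $q$ such that the shortest paths $[pq]$ are unique and their directions are dense in $\Sigma_p$. We can assume that shortest paths $[p_iq]$ converge to rays in $C$, whose directions we call $I(\dir pq)$. By the monotonicity of comparison angles $I$ does not decrease distances. A map with this property between isometric compact spaces, defined on a dense set, extends to an isometry.

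Fix $q$ and set $\xi=I(\dir pq)$. The functions $g_i=d(q,\gamma_i(\cdot))$ are uniformly semiconcave near $0$. Therefore, for any $T>0$,
\[
-\langle\gamma^+(0),\dir pq\rangle\leq\liminf_{i\to\infty}\frac{g_i(T/\lambda_i)-g_i(0)}{T/\lambda_i}\leq\frac{d(\gamma_\infty(T),L\xi)-L+|\gamma_\infty(0)|}{T}.
\]
The second inequality is the triangle inequality for the point of $[p_iq]$ at distance $L/\lambda_i$ from $p_i$. We let $L\to\infty$ and then $T\to\infty$. It follows that every accumulation point $w$ of $\gamma_\infty(T)/T$ satisfies $\langle w,\xi\rangle\leq\langle I(\gamma^+(0)),\xi\rangle$. By (\ref{eq:cone}) we have $|w|=1$, and letting $\xi\to w$ gives the claim.
\end{proof}

\begin{cor}\label{cor:directions}
If quasigeodesics $\gamma_i$ starting at $p$ converge to $\gamma$, then $\gamma_i^+(0)\to\gamma^+(0)$.
\end{cor}
\begin{proof}
We can assume that $\gamma_i^+(0)\to\xi$. If $\lambda_i$ grows fast enough, then $\gamma_\infty$ is the ray in direction $\xi$.
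\end{proof}

\subsection{Strainer maps}
Suppose that $T_pX$ has axis $\R^k$ with orthonormal basis $e_1,\ldots,e_k$. Let $f_j$ be the average of the functions $d(a,\cdot)$ over all $a$ in a small ball that is seen from $p$ approximately in the direction $-e_j$. We call $f=(f_1,\ldots,f_k)$ a \emph{strainer map} at $p$. Given $\delta>0$, we can achieve the following on a small ball $U$ around $p$, see \cite{BGP92,OS94}.
\begin{compactenum}[(S1)]
\item At each $x\in U$ there are directions $\xi_1,\ldots,\xi_k$ with $|\langle\xi_i,\xi_j\rangle|\leq\delta$ for $i\neq j$ and $|d_xf_j(v)-\langle\xi_j,v\rangle|\leq\delta|v|$. Each $\xi_j$ forms an angle $\geq\pi-\delta$ with some direction.
\item The $f_j$ are semiconcave, and $d_xf$ is linear on the axis of $T_xX$.
\item Along a quasigeodesic $\gamma$ in $U$ of length at most $\operatorname{diam}U$ the one-sided derivatives of $f\circ\gamma$ vary by at most $\delta$.
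\end{compactenum}
Linearity holds because almost every $a$ is joined to $x$ by a unique shortest path. Property (S3) follows from the semiconcavity of $f_j$ and of the corresponding function for $+e_j$. We always take $\delta$ small compared with constants that depend on $n$. At a point of the mirror in $\hX$ whose axis is tangent to the mirror, we replace $f$ by $(f+f\circ\sigma)/2$.

On an open set of regular points the strainer maps form a $\mathcal C^1$ atlas for which the metric is a continuous Riemannian metric \cite{OS94}. In such a set \emph{quasigeodesics are $\mathcal C^1$ curves, and convergent sequences of quasigeodesics converge in $\mathcal C^1$}. Indeed, $f\circ\gamma$ is differentiable by (Q1) and (S2). Moreover, if uniformly semiconcave functions converge to a differentiable function, then their derivatives converge locally uniformly.

\subsection{Continuous flows}\label{sub:flows}
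We describe a flow by the set of its unit speed flow lines.

\begin{dfn}\label{dfn:flow}
A \emph{continuous quasigeodesic flow} on $X$ is a set $\F$ of quasigeodesics $\R\to X$, called \emph{flow lines}, which is invariant under time shifts and closed under locally uniform convergence, and such that each direction of $X$ equals $\gamma^+(0)$ for exactly one $\gamma\in\F$.
\end{dfn}

This is the notion of \cite[Section~4.2]{La22}. There, continuity means that flow lines $\gamma_i$ converge to the flow line with initial direction $\xi$ whenever all their sublimits start in the direction $\xi$. Applied at all initial times, this says that $\F$ is closed. The converse follows from the Arzel\`a--Ascoli theorem.

\section{Uniqueness and tangent cones}\label{sec:cones}

In Sections \ref{sec:cones} to \ref{sec:codim2} we assume that $X$ carries a continuous quasigeodesic flow $\F$.

\subsection{Uniqueness}
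We call a complete geodesic of $\hX$ \emph{generic} if it passes through a regular point off the mirror. Then all its points are regular. Since geodesics do not branch, it meets the mirror transversally and at isolated times. Let $\hF$ be the closure of the set of generic geodesics.

\begin{prp}\label{prp:unique}
Every direction of $\hX$ is the initial direction of a member of $\hF$, and $\F=\pr\hF$. In particular, $\F$ is unique and invariant under time reversal.
\end{prp}
\begin{proof}
By Theorem \ref{thm:ae} a shortest path which is the only one between its endpoints is a limit of segments of generic geodesics. The directions of such paths are dense in each space of directions. So the first claim follows from Corollary \ref{cor:directions}.

The projection of a generic geodesic is a geodesic between its visits to $\partial X$. At these visits the tangent cone is a half-space and the two directions are polar. By (Q1) and (Q2) the projection is thus the only quasigeodesic with its initial direction, at any initial time. So it belongs to $\F$. Hence $\pr\hF\subset\F$, and equality holds because $\pr\hF$ contains a curve in every direction.
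\end{proof}

Note that we do not claim that members of $\hF$ are determined by their initial directions when $\partial X\neq\emptyset$.

\subsection{The scattering law}
By Corollary \ref{cor:directions} the map $\gamma\mapsto\gamma^+(0)$ is a homeomorphism from the compact set of flow lines with $\gamma(0)=p$ onto $\Sigma_p$. So the equation $\gamma^-(0)=\iota\gamma^+(0)$ defines a continuous involution $\iota$ of $\Sigma_p$.

A \emph{limit line} at $p$ is a limit in $T_pX$ of flow lines in the spaces $(\lambda_iX,p)$, for some $\lambda_i\to\infty$. Limit lines form a closed set of quasigeodesics. We apply Lemma \ref{lem:neck} to both halves of the approximating flow lines, which subconverge in $X$ to a flow line through $p$. This gives the following statement.

\begin{lem}\label{lem:scattering}
The two asymptotic directions of a limit line are exchanged by $\iota$.\qed
\end{lem}

\begin{lem}\label{lem:geodesic_limit}
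Every complete geodesic of $T_p\hX$ projects to a limit line.
\end{lem}
\begin{proof}
A short arc of the geodesic is the only shortest path between its endpoints. So it is a limit of segments of generic geodesics in $\lambda_i\hX$. These subconverge to a quasigeodesic that contains the arc and hence coincides with the given geodesic by (Q2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}, (i)]
Let $c$ be a complete geodesic of $\Sigma_p\hX$. The cone over $c|_{[t,t+\pi]}$ is an immersed flat half-plane. A line in it parallel to its boundary is a complete geodesic of $T_p\hX$ with asymptotic directions $c(t)$ and $c(t+\pi)$. So $\pr c(t+\pi)=\iota\pr c(t)$ by the two lemmas. By Theorem \ref{thm:ae}, which is trivial for circles, a dense set of pairs of points in $\Sigma_p\hX$ is joined by shortest subarcs of complete geodesics. Therefore $\iota$ is $1$-Lipschitz. As an involution it is an isometry.
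\end{proof}

\subsection{The diameter bound}

\begin{lem}\label{lem:farthest}
Let $u\in\Sigma_p$, and let $w\in\Sigma_p$ be a farthest point from $u$. If $\angle(u,w)>\pi/2$, then $w$ lies in the axis of $T_pX$.
\end{lem}
\begin{proof}
Shortest paths in $X$ are parts of flow lines by (Q2). We approximate $w$ and $L\iota w$ by points of $\lambda_iX$ and then let $L\to\infty$. This yields a limit line $\gamma$ with $\gamma(0)=w$ such that $\gamma|_{[0,\infty)}$ is a minimizing ray with asymptotic direction $\iota w$. By Lemma \ref{lem:scattering} the curve $c(t)=\gamma(-t)$ has asymptotic direction $w$.

Set $b=\langle u,w\rangle<0$. The function $\langle u,\cdot\rangle$ is the negative of a limit of normalized distance functions, so it is convex along $c$. It has initial value $b$ and asymptotic slope $b$. Hence $\langle u,c(t)\rangle\leq(1+t)b$ for $t\geq0$. On the other hand, $\langle u,x\rangle\geq|x|b$ for all $x$ by the choice of $w$. We conclude that $|c(t)|\geq1+t$. Now (\ref{eq:cone}) forces $|\gamma(t)|=|1-t|$ for all $t$. So the minimizing ray passes from $w$ through the vertex. Thus $w$ lies on a line through the vertex, and the splitting theorem gives the claim.
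\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}, (i)]
Write $T_pX=\R^k\times C$, where $\R^k$ is the axis. Suppose that $\langle u,v\rangle<0$ for two unit vectors $u,v\in C$. Then the minimum of $\langle u,\cdot\rangle$ on $\Sigma_p$ is negative, so it is attained at a vector of $C$. This contradicts Lemma \ref{lem:farthest}.
\end{proof}

\section{Strata and the boundary}\label{sec:strata}

\subsection{Acute points}
We call a point of an Alexandrov space \emph{$k$-acute} if its tangent cone has the form $\R^k\times C$ with $\langle u,v\rangle\geq0$ for all $u,v\in C$. We have shown that all points of $X^k$ are $k$-acute.

\begin{lem}\label{lem:acute}
Let $p$ be a $k$-acute point of an Alexandrov space, and let $f$ be a strainer map at $p$. Then the following holds near $p$.
\begin{compactenum}[(i)]
\item There are no $l$-acute points with $l<k$.
\item If $x$ is $k$-acute and $v$ is a direction at $x$ with component $v'$ in the axis, then $|d_xf(v)|=|v'|+O(\delta)$.
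\item Any two $k$-acute points satisfy $|f(x)-f(y)|\geq d(x,y)/2$.
\end{compactenum}
\end{lem}
\begin{proof}
If two unit vectors of $\R^l\times C$ form an angle $\geq\pi-\delta$, then their components in $\R^l$ have length at least $\cos\delta$. So at an $l$-acute point the directions in (S1) are close to $k$ orthonormal vectors of $\R^l$. This proves (i) and (ii).

Suppose that (iii) fails for points $x_i,y_i\to p$. Rescaling by $1/d(x_i,y_i)$ gives a blow-up $\R^k\times N$ in which they converge to points $(a,o)$ and $(a',o')$. If $o=o'$, then the segment between these points extends to a line. In this case $\dir{x_i}{y_i}$ has an almost opposite direction and is thus almost contained in the axis. By (ii) and (S3) this contradicts the choice of $x_i$ and $y_i$. So $L=d(o,o')>0$.

We claim that $\Sigma_oN$ has diameter at most $\pi/2$. Join $x_i$ to points that approximate $(a\pm e_j,o)$. By angle comparison the resulting directions approach an orthonormal basis of the axis at $x_i$ and its negative. The direction from $x_i$ to a point approximating $(a,b)$, $b\neq o$, forms angles $\geq\pi/2-o(1)$ with all of them. So its component in the axis tends to zero. As $x_i$ is $k$-acute, two such directions form an angle $\leq\pi/2+o(1)$. Therefore all comparison angles at $o$ are at most $\pi/2$, as claimed. The same holds at $o'$.

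For $z\in N\setminus\{o,o'\}$ the hinge comparison now gives
\[
d(o',z)^2\leq d(o,z)^2+L^2-2L\,d(o,z)\langle\dir oz,\dir o{o'}\rangle,\qquad d(o,z)^2\leq d(o',z)^2+L^2.
\]
Hence $0\leq\langle\dir oz,\dir o{o'}\rangle\leq L/d(o,z)$. So the directions from $o$ to far points lie in sets of arbitrarily small measure. This is impossible, since $N$ has Euclidean volume growth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}, (ii)]
The first sentence is immediate from Lemma \ref{lem:acute}. In particular, the regular set $X^n$ is open. Its remaining properties were recalled in Section \ref{sec:prelim}.
\end{proof}

\subsection{Flow lines at the boundary}
The tangent cones at the points of $X^{n-1}$ are half-spaces. So the open set
\[
R=\pr^{-1}(X^n\cup X^{n-1})\subset\hX
\]
consists of regular points. It is a $\mathcal C^1$ manifold on which $\sigma$ acts as a $\mathcal C^1$ involution, and the mirror is a $\mathcal C^1$ hypersurface in it. In particular, the points of $X^n\cup X^{n-1}$ are orbifold points.

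We say that a flow line is \emph{glancing} at a time at which it lies in $X^{n-1}$ and is tangent to $\partial X$. Lifting flow lines to $\hF$ and using $\mathcal C^1$ convergence, we see that transversal bounces are isolated and persist uniquely under perturbation. For the same reason $\gamma\mapsto\gamma^+(0)$ identifies the flow lines that start in $X^n$ homeomorphically with the unit tangent bundle of $X^n$. It also identifies the set $G$ of flow lines that are glancing at time $0$ with the unit tangent bundle of $X^{n-1}$. Both sets are therefore topological manifolds.

\begin{prp}\label{prp:glancing}
A segment of a flow line in $X^n\cup X^{n-1}$ that is glancing at some time is contained in $\partial X$.
\end{prp}
\begin{proof}
We first show that a segment $\gamma|_{[a,b]}$ in $X^n\cup X^{n-1}$ with both endpoints in $X^n$ is never glancing. Let $W\subset\F$ be a connected neighbourhood of $\gamma$ whose members satisfy the same two assumptions. Let $W'\subset W$ consist of those that are never glancing on $[a,b]$. This set is open, and it contains projections of generic geodesics. The number $N$ of bounces in $[a,b]$ is finite and locally constant on $W'$.

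Let $c\in W\setminus W'$ have first glancing time $t_0$. The function $g=\sinh d(c,\partial X)$ satisfies $g''\leq g$ where it is positive, see \cite{Per91} and \cite[Theorem~3.3.1]{Pe07}. Since $g(t)=o(t_0-t)$, it cannot be positive on an interval $(t_0-\eps,t_0)$. So $c$ has infinitely many transversal bounces, and $N$ tends to infinity at $c$. It follows that each level set of $N$ is open and closed in $W$. Hence $W'=W$.

Now let $\gamma\in G$. It suffices to show that $\gamma(t)\in\partial X$ for small $|t|$, since the set of glancing times is then open and closed. By reversibility we only consider $t<0$. Suppose that $\gamma(-a)\notin\partial X$ for arbitrarily small $a>0$. Fix such an $a$ and a neighbourhood $V$ of $\gamma$ in $G$ such that each $c\in V$ stays in $X^n\cup X^{n-1}$ during $[-a,a]$ and has $c(-a)\in X^n$. By the first step each $c\in V$ lies in $\partial X$ during $[0,a]$. So for $0\leq t<a$ the shift by $t$ maps $V$ into the manifold $G$. For small $t$ it is close to the inclusion, so its image contains $\gamma$ by Brouwer's theorem. This means that $\gamma(-t)\in\partial X$ for all small $t>0$, a contradiction.
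\end{proof}

\begin{cor}\label{cor:all_quasi}
Suppose that all quasigeodesics in $X^n$ are parts of flow lines. Then the same holds for every quasigeodesic in $X^n\cup X^{n-1}$ that meets $X^n$.
\end{cor}
\begin{proof}
Such a quasigeodesic $c$ agrees with a flow line $\gamma$ near some point of $X^n$. Suppose that they agree up to time $t$. Then $c^+(t)=\gamma^+(t)$ by polarity, and this direction is not tangent to $\partial X$ by Proposition \ref{prp:glancing}. So $c$ lies in $X^n$ immediately after time $t$. It is a flow line there, and hence it continues to agree with $\gamma$. The same applies in backward time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The first two statements are Propositions \ref{prp:unique} and \ref{prp:glancing}. A convex body with $\mathcal C^1$ boundary equals $X^n\cup X^{n-1}$, and the quasigeodesics in its interior are straight segments. So a quasigeodesic that meets the interior is a flow line by Corollary \ref{cor:all_quasi}, and it is never tangent to the boundary.
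\end{proof}

\section{Singularities of codimension two}\label{sec:codim2}

Set $S=\pr^{-1}(X^{n-2})$. The set $R\cup S$ is open in $\hX$. A reader who is only interested in points off the boundary can skip Section \ref{sub:lifts}, as $\hF$ and $\F$ agree locally in that case.

\subsection{Tangent cones}

\begin{lem}\label{lem:order}
For $q\in S$ we have $T_q\hX=\R^n/\Z_m$, where $\Z_m$ rotates about $\R^{n-2}$ and $m\geq2$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:A}, (i) the cone $T_q\hX$ is the product of $\R^{n-2}$ and a plane cone of angle $\alpha\leq\pi$. Let $u\in\R/\alpha\Z$ be the angular coordinate. The geodesics of the plane cone that arrive from direction $u$ leave in direction $u+\pi$ or $u-\pi$, and both cases occur. By Lemmas \ref{lem:scattering} and \ref{lem:geodesic_limit} these two directions have the same projection to $T_qX$. If $q$ is off the mirror, this means $2\pi\in\alpha\Z$. Otherwise we can normalize $\sigma u=-u$, and then $u+\pi\equiv\pm(u-\pi)$ for all $u$. For generic $u$ the sign is positive, with the same conclusion.
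\end{proof}

We call $m$ the \emph{order} of $q$ and write $S_m$ for the set of points of order $m$. Their density is $1/m$. Let $J$ be the involution of $T_q\hX$ induced by $-\mathrm{id}$ on $\R^n$. It commutes with all isometries that fix the vertex, and it exchanges the asymptotic directions of the image of a straight line. Hence $\pr\circ J=\iota\circ\pr$. By Lemma \ref{lem:scattering} the asymptotic directions $w^\pm$ of a limit of members of $\hF$ in $T_q\hX$ satisfy
\begin{equation}\label{eq:scatter}
w^+\in\{Jw^-,\sigma Jw^-\}.
\end{equation}

We call $y\in S_m$ \emph{tame} if near $y$ the set $S$ is a topological $(n-2)$-manifold and coincides with $S_m$. By Lemma \ref{lem:acute} and invariance of domain, a strainer map at $y$ is then a bi-Lipschitz homeomorphism from a neighbourhood of $y$ in $S$ onto an open subset of $\R^{n-2}$.

\begin{lem}\label{lem:tame_blowup}
Let $y\in S_m$ be tame. Every blow-up at $y$ with base points in $S$ is isometric to $(T_y\hX,0)$, and $S$ converges to the axis.
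\end{lem}
\begin{proof}
The base points have density $1/m$, and the balls of a small fixed radius around them have volume ratio close to $1/m$. By the Bishop--Gromov inequality all balls around the base point of the blow-up have volume ratio $1/m$. So the blow-up is the product of $\R^{n-2}$ and a surface without boundary in which the area ratio at the base point is constant. This surface is the cone of angle $2\pi/m$. The limit of $S$ consists of points of density at most $1/m$, so it is a closed subset of the axis. It is bi-Lipschitz to $\R^{n-2}$ via the limit of the rescaled strainer map. By invariance of domain it is the whole axis.
\end{proof}

\subsection{Lifts to the double}\label{sub:lifts}

\begin{lem}\label{lem:Jrule}
If $\gamma\in\hF$ passes through a tame point at time $0$ and $\gamma^+(0)$ is not in the axis, then $\gamma^+(0)=J\gamma^-(0)$.
\end{lem}
\begin{proof}
By polarity $\gamma^-(0)$ is not in the axis either. So for small $t\neq0$ the density at $\gamma(t)$ is close to $1$, and $\gamma(t)\in R$. Let $\gamma_i\to\gamma$ be generic geodesics. For a small fixed $\eps$ the distance $\rho_i$ from $\gamma_i([-\eps,\eps])$ to $S$ is positive and tends to zero. It is attained at times $t_i\to0$ and points $y_i\in S$. We blow up at the $y_i$ with factors $1/\rho_i$. By Lemma \ref{lem:tame_blowup} the curves $\gamma_i(t_i+\cdot)$ subconverge to a quasigeodesic of $\R^n/\Z_m$ that avoids the axis. This is the image of a straight line, so its asymptotic directions are exchanged by $J$. Now apply Lemma \ref{lem:neck}.
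\end{proof}

\begin{lem}\label{lem:face}
Let $y\in S$ lie on the mirror, and let $\xi\in\Sigma_y\hX$ be fixed by $\sigma$ but not in the axis. Then the flow line with initial direction $\pr\xi$ lies in $\partial X$ for small positive times.
\end{lem}
\begin{proof}
Choose points $x_i$ of the mirror that tend to $y$ from the direction $\xi$. They lie in $R$ for large $i$. If $a\neq y$ is joined to $y$ by a unique shortest path, then angle comparison gives
\[
\liminf\angle(\dir{x_i}a,\dir{x_i}y)\geq\pi-\angle(\xi,\dir ya).
\]
Taking $\dir ya$ close to $\xi$, we see that the directions of any two shortest paths $[x_iy]$ become close. In particular, $\dir{x_i}y$ and its mirror image do. So there are unit vectors $v_i$ at $x_i$, tangent to the mirror, with $\angle(v_i,\dir{x_i}y)\to\pi$. Let $\gamma_i\in\hF$ start in direction $v_i$. By semiconcavity
\begin{equation}\label{eq:face}
d(a,\gamma_i(t))\leq d(a,x_i)-t\big(\langle\xi,\dir ya\rangle-o(1)\big)+C_at^2
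\end{equation}
for small $t\geq0$. Hence every sublimit of the $\gamma_i$ starts in direction $\xi$.

Now let $\eps>0$ be small and fix $a$ with $\langle\xi,\dir ya\rangle>1-\eps/2$. By (\ref{eq:face}) there is $t_0>0$, which we can take as small as we like, such that for large $i$ and $t\in[0,t_0]$ the point $z=\gamma_i(t)$ satisfies
\[
d(a,y)-d(a,z)\geq(1-\eps)\big(d(y,x_i)+t\big)\geq(1-\eps)\,d(y,z).
\]
So $z\neq y$, and $z$ is seen from $y$ in a direction near $\xi$. Such points have density close to $1$ and lie in $R$. By Proposition \ref{prp:glancing} the segments $\gamma_i([0,t_0])$ lie in the mirror, and so does their limit.
\end{proof}

\begin{lem}\label{lem:lifts}
Let $\gamma\in\hF$. Suppose that $\gamma([0,L])\subset R\cup S$, and that this segment meets $S$ only at tame points and in directions outside the axis. Then every member of $\hF$ with initial direction $\gamma^+(0)$ agrees with $\gamma$ on $[0,L]$.
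\end{lem}
\begin{proof}
Both curves have the same projection. Suppose that they agree up to time $t<L$. They have the same forward direction at that time, by polarity or by Lemma \ref{lem:Jrule}. If this direction is tangent to the mirror, then their projection continues in $\partial X$ by Proposition \ref{prp:glancing} or Lemma \ref{lem:face}. Otherwise both curves continue in the same open half of $\hX$. In either case they agree beyond $t$.
\end{proof}

\subsection{Counting loops}
The next proposition is the main step in the proof of Theorem \ref{thm:A}, (iii).

\begin{prp}\label{prp:tame}
All points of $S$ are tame.
\end{prp}
\begin{proof}
Suppose that $p\in S_m$ is not tame, and that $m$ is minimal with this property. Let $f$ be a strainer map at $p$. Near $p$ all orders are at most $m$ and $S_m$ is closed, by the semicontinuity of the density. Moreover, $f$ is a bi-Lipschitz embedding of $S$ near $p$ by Lemma \ref{lem:acute}.

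\emph{Step 1: a piece of the axis without points of order $m$.}
If $f(S_m)$ contained a neighbourhood of $f(p)$, then $p$ would be tame. So there is a point $b\notin f(S_m)$ very close to $f(p)$. Let $f(q)$, $q\in S_m$, be a nearest point of $f(S_m)$ to $b$. The map $d_qf$ is a linear isomorphism on the axis of $T=T_q\hX$. Choose a long vector $e$ in the axis such that $d_qf(e)$ points from $f(q)$ towards $b$. Let $X_i=(i\hX,q)\to T$ and $z_i\to e$. For large $i$ the ball $B(z_i,100)\subset X_i$ is mapped by $f$ into the open ball around $b$ that misses $f(S_m)$. So all points of $S$ in $B(z_i,100)$ have order less than $m$ and are tame. From now on we measure lengths in $X_i$, rescale $f$ accordingly, and regard $e$ as the vertex of $T$.

\emph{Step 2: the loop number.}
For $x\in R\cap B(z_i,4)$ consider the open set
\[
V_x=\{v\in T_xX_i\mid 0<|v|<10,\ |d_xf(v)|<|v|/4\}.
\]
Let $v\in V_x$. By (S3) and Lemma \ref{lem:acute}, (ii), a member of $\hF$ with initial direction $v/|v|$ is never tangent to the axis of a point of $S$ up to time $|v|$. By Lemma \ref{lem:lifts} its position $\exp_x(v)$ at time $|v|$ is well defined. Since $\hF$ is closed, it depends continuously on $(x,v)$.

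We call $v\in V_x$ a \emph{loop vector} if $\exp_x(v)=x$. By (S3) loop vectors satisfy $|d_xf(v)|\leq\delta|v|$. By (\ref{eq:cone}) and (Q3) they satisfy $|v|<9$ if $i$ is large. Finally, $|v|$ is bounded away from zero locally uniformly in $x$, by (S3) for a chart of $R$. So the loop vectors form a compact subset of $V_x$, locally uniformly in $x$. We define $\ell(x)$ to be the Brouwer degree of $\exp_x:V_x\to X_i$ at the value $x$, where $T_xX_i$ and a neighbourhood of $x$ are oriented compatibly. This integer is locally constant. Two points of $R\cap B(z_i,2)$ are joined by a shortest path in $R\cap B(z_i,4)$. So $\ell$ is constant on $R\cap B(z_i,2)$.

\emph{Step 3: we have $\ell=m-1$ for large $i$.}
Let $x_i\to x\in T$, where $x$ is a unit vector orthogonal to the axis. If $q$ is on the mirror, we choose $x$ such that $\sigma x\neq x$ and $\sigma Jx\neq x$. Let $\tilde x\in\R^n$ be a lift of $x$, and let $E(v)\in T$ be the image of $\tilde x+v$.

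We take a strainer map of $T$ at $x$ and lift it to charts of fixed size around the $x_i$. The differentials of these charts identify $T_{x_i}X_i$ with $T_xT=\R^n$. Derivatives of uniformly semiconcave functions converge at points where the limit is differentiable. So if $v_i\to v\neq0$, then $|v_i|\to|v|$, and the members of $\hF$ in the directions of the $v_i$ subconverge to a quasigeodesic in the direction of $v$. This limit follows the image of the straight line as long as it avoids the axis. If it hits the axis, then it continues as a ray by (Q2). By (\ref{eq:scatter}) this ray is the image of the straight continuation or its mirror image. Hence $\exp_{x_i}(v_i)$ can only accumulate at $E(v)$ or, if the segment meets the axis, at $\sigma E(v)$.

In the latter case $\sigma E(v)\neq x$ by the choice of $x$. Moreover, loops at $x_i$ cannot be short, by (S3) for the charts. So the loop vectors at $x_i$ accumulate only at the $m-1$ vectors $v_g=g\tilde x-\tilde x$ with $1\neq g\in\Z_m$.

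Let $D$ be a small closed ball around $v_g$. The lines with initial vectors in $D$ almost close up modulo $\sigma$, and $f$ is $\sigma$-invariant. So $D\subset V_{x_i}$ for large $i$ by (S3). The connected set $\exp_{x_i}(D)$ is close to $\{x,\sigma x\}$, and $D$ contains vectors whose segments miss the axis. Hence it is close to $x$, and $\exp_{x_i}$ converges to $E$ uniformly on $D$. The differential of $E$ at $v_g$ is the rotation $g^{-1}$. So each $g\neq1$ contributes $+1$ to the degree, and $\ell(x_i)=m-1$.

\emph{Step 4: we have $\ell<m-1$ for large $i$.}
By Lemma \ref{lem:concave} there are strictly concave functions on balls of fixed radius around $z_i$ with maximum points $y_i\to e$. By (\ref{eq:cone}) the quasigeodesic loops at $y_i$ of length at most $10$ have lengths tending to zero. So they lie in these balls for large $i$. But a strictly concave function on an interval cannot attain its maximum at both ends. Hence there are no such loops.

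Fix a large $i$. If $y_i\in R$, then $\ell(y_i)=0<m-1$. Otherwise $y_i$ has some order $m'<m$. Let $x\in R$ tend to $y_i$ from a direction that is orthogonal to the axis at $y_i$ and is chosen as in Step 3. Since there are no loops at $y_i$, the lengths of the loop vectors at $x$ tend to zero. Blowing up at $y_i$ at the scale of such a loop, we see from (\ref{eq:cone}) that they are eventually at most $3d(x,y_i)$. So all loop vectors are visible in the blow-up at $y_i$ with factor $1/d(x,y_i)$. The computation of Step 3, carried out in $T_{y_i}\hX$, gives $\ell(x)=m'-1<m-1$.

Steps 3 and 4 contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}, (iii)]
The statements about $Z$ follow from part (ii), and the points of $X^n\cup X^{n-1}$ were treated in Section \ref{sec:strata}. So let $p\in S$. Let $f$ be a strainer map at $p$ and set $\rho=d(\cdot,S)$. If $p$ is on the mirror, then $f$ is $\sigma$-invariant and injective on $S$, so that $S$ lies in the mirror near $p$.

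Let $x\in R$ be close to $p$. By Proposition \ref{prp:tame} and Lemma \ref{lem:tame_blowup} any two shortest paths from $x$ to $S$ form a small angle, and they end orthogonally to the axis. By Lemma \ref{lem:acute}, (ii) and (S3) the differential $d_xf$ almost vanishes on their directions. So the differentials of $f_1,\ldots,f_{n-2}$ and $\rho$ are almost orthonormal and almost constant near $x$, wherever they exist. Hence there is a $\mathcal C^1$ function $g$ such that $(f,\rho,g)$ differs near $x$ from a $\mathcal C^1$ chart by a map with small Lipschitz constant. In particular, it is a local homeomorphism. If $x$ is on the mirror, we can take $g$ odd under $\sigma$.

Thus $(f,\rho)$ induces a topological submersion on $X\setminus X^{n-2}$ near $\pr(p)$, whose fibres are $1$-manifolds, possibly with boundary. It is proper over $B\times(0,\eps)$ for a small ball $B$ around $f(p)$ and a small $\eps$. So it is a trivial bundle there \cite[Corollary~6.14]{Si72}. Every component of the total space accumulates at $\pr(p)$. Since regular points near $\pr(p)$ are joined by short regular paths, the fibre $P$ is connected. It is an arc if $p$ is on the mirror, and a circle otherwise. As $f|_S$ is bi-Lipschitz onto an open set, the trivialization extends to a homeomorphism from a neighbourhood of $\pr(p)$ onto the product of $B$ and the open cone over $P$. It maps $X^{n-2}$ onto the product of $B$ and the vertex, and the order is constant along this set. So $\pr(p)$ is an orbifold point.
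\end{proof}

\section{Surfaces}\label{sec:surfaces}

In this section $n=2$. The proof of the first lemma adapts Perelman's argument for the concavity of the distance to the boundary \cite{Per91}.

\begin{lem}\label{lem:cusp}
Let $c_0:(-\eps,\eps)\to X$ and $c:[0,\eps)\to X$ be quasigeodesics in an open set of regular points with $c(0)=c_0(0)$ and $c^+(0)=c_0^+(0)$. Then $c$ meets the image of $c_0$ at arbitrarily small positive times.
\end{lem}
\begin{proof}
Otherwise the distance $h(t)$ from $c(t)$ to the image of $c_0$ is positive for small $t>0$, and $h(t)=o(t)$. We show that $h''\leq h$ in the barrier sense. Then $h(t)/\sinh t$ is nonincreasing, which is a contradiction.

We work in a strainer chart in which both curves move almost horizontally to the right. Fix a small $t>0$ and set $x=c(t)$. Let $z=c_0(\tau_0)$ be a nearest point and set $z_\tau=c_0(\tau_0+\tau)$. A shortest path $[xz]$ is orthogonal to $c_0$ by the first variation formula. Let $\psi\approx\pi/2$ be its angle with $c^+(t)$. In the hyperbolic plane we draw a segment $[\bar x\bar z]$ of length $h(t)$, a geodesic $\tau\mapsto\bar z_\tau$ orthogonal to it through $\bar z$, and a geodesic $\bar c$ through $\bar x$ at angle $\psi$ that heads to the same side.

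By (Q2) we have $h(t)\leq d(x,z_\tau)\leq d(\bar x,\bar z_\tau)=h(t)+O(\tau^2)$. Moreover, $d(z,z_\tau)=|\tau|+o(\tau)$. So angle comparison shows that the angle between $[xz]$ and $[xz_\tau]$ is at least $\angle\bar z\bar x\bar z_\tau+o(\tau)$. For small $\tau\neq0$ these two shortest paths meet only at $x$, and by (S3) both are almost vertical. Hence $[xz_\tau]$ leaves $x$ to the right of $[xz]$ if $\tau>0$, and to the left if $\tau<0$.

Now let $s$ be small and set $\tau=s\sin\psi$. By the above, the angle at $x$ between $[xz_\tau]$ and the arc of $c$ towards $c(t+s)$ exceeds the corresponding hyperbolic angle by at most $o(s)$. So (Q2) and the second variation formula in the hyperbolic plane give
\[
h(t+s)\leq d(\bar c(s),\bar z_\tau)+o(s^2)\leq h(t)-s\cos\psi+\tfrac12h(t)s^2+o(s^2).\qedhere
\]
\end{proof}

\begin{prp}\label{prp:surface}
If a surface $X$ carries a continuous flow, then every quasigeodesic in the regular set $X^2$ is part of a flow line.
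\end{prp}
\begin{proof}
It suffices to prove this for a short arc of a quasigeodesic $c_0$, since flow lines and $c_0$ are $\mathcal C^1$ curves. We choose a strainer chart with coordinates $(x,y)$ in which the arc is the graph of a function $s:[0,T]\to\R$ with $s(0)=s'(0)=0$. Flow lines that cross $\{x=0\}$ with small height and slope are graphs of functions $l$ on a fixed interval. They are parametrized by the points $(l(0),l'(0))$ of an open square $Q$, and $l$ depends continuously in $\mathcal C^1$ on this parameter.

Let $l_x$ be the flow line that is tangent to $c_0$ at $(x,s(x))$. If $T$ is small, then $x\mapsto l_x$ is a continuous path in $Q$. Let $\Gamma$ be its image. We have to show that $\Gamma$ is a point. Suppose it is not. Then one of its coordinate projections is a nondegenerate interval. Following a suitable coordinate line from $\partial Q$ until it first meets $\Gamma$, we find a half-open segment in $Q\setminus\Gamma$ that ends at a point $l_*\in\Gamma\setminus\{l_0,l_T\}$.

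For $l\in Q\setminus\Gamma$ the plane curve $z_l=(l-s,l'-s')$, defined on $[0,T]$, avoids the origin. Let $W(l)$ be the total angle that it sweeps out. This is a continuous function of $l$. Since $z_l$ always crosses the vertical axis clockwise, $l-s$ has at most $|W(l)|/\pi+1$ zeros. As $l\to l_*$ along our segment, $z_l(0)$ and $z_l(T)$ converge to nonzero vectors. So $W(l)$ converges, and the number of zeros stays bounded. Simple zeros in $(0,T)$ persist under perturbation, so $l_*-s$ has only finitely many of them.

Let $x_0\in(0,T)$ be the largest common zero of $l_*-s$ and its derivative. Then $l_*$ and $c_0$ are tangent over $x_0$ and disjoint immediately afterwards. This contradicts Lemma \ref{lem:cusp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $X$ has a continuous flow. The tangent cones are as claimed by Theorem \ref{thm:A} and Lemma \ref{lem:order}. Let $c$ be a quasigeodesic. Since $X^0$ is discrete, some arc $c((0,\eps))$ lies in $X^2\cup X^1$. If it meets $X^2$, then it is part of a flow line by Proposition \ref{prp:surface} and Corollary \ref{cor:all_quasi}. Otherwise it is a monotone unit speed parametrization of an arc of $\partial X$. By Proposition \ref{prp:glancing} a flow line that is tangent to this arc follows it. In both cases $c|_{[0,\eps)}$ is part of the flow line with initial direction $c^+(0)$. So no direction is bifurcating.

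Conversely, suppose that the two conditions hold. Each tangent cone is a quotient of $\R^2$ and carries the involution $J$ induced by $-\mathrm{id}$. The directions $\xi$ and $J\xi$ are polar. Let $\F$ be the set of quasigeodesics $\R\to X$ with $\gamma^+=J\gamma^-$ at all times. This condition is automatic except at the points with $m\geq2$. These points are isolated, because the tangent cones near any point, other than its own, are close to a plane or a half-plane. By (\ref{eq:cone}) there are no short quasigeodesic loops at a given point. So by (Q1) each direction is the initial direction of a member of $\F$. This member is unique as there are no bifurcations.

It remains to show that $\F$ is closed. Let $\gamma_i\in\F$ converge to $\gamma$, where $p=\gamma(0)$ has $m\geq2$. Let $\rho_i$ be the distance from $p$ to $\gamma_i([-\eps,\eps])$ for a small fixed $\eps$. It is attained at times $t_i\to0$. If $\rho_i=0$ infinitely often, then $\gamma^+(0)=J\gamma^-(0)$ by Corollary \ref{cor:directions}. Otherwise we blow up at $p$ with factors $1/\rho_i$. The curves $\gamma_i(t_i+\cdot)$ subconverge to a quasigeodesic of $T_pX$ that avoids the vertex, and this is the image of a straight line. So the same equation follows from Lemma \ref{lem:neck}.
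\end{proof}

\section{Examples}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{thm:B}, (ii) and (iii)]
Let $Y=[0,\pi]\times_{\sin}B$ be the spherical suspension of $B$. It has curvature $\geq1$, and its tangent cones at the poles are isometric to $C(B)$. Every unit speed geodesic $c$ of $B$ is $2\pi$-periodic. So in polar coordinates it defines a map $S^2\to Y$, $(r,s)\mapsto(r,c(s))$.

Let $\F_Y$ be the set of images of all unit speed great circles under all these maps. It is compact and invariant under time shifts. Those members that avoid the poles are geodesics. The others are limits of these and hence quasigeodesics. A member that enters a pole along the meridian over $b\in B$ leaves it along the meridian over $\iota b$, independently of $c$. So there is exactly one member in each direction, and $\F_Y$ is a continuous flow.

Let $T^k$ be a flat torus. On $T^k\times Y$ we take the curves $t\mapsto(x+tv,\gamma(at))$ with $\gamma\in\F_Y$, $a\geq0$ and $a^2+|v|^2=1$. They are limits of geodesics, they form a closed set, and there is exactly one of them in each direction. This proves (ii).

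There are uncountably many pairwise non-isometric metrics on $S^2$ which are close to a round one and all of whose geodesics have period $\pi$, namely suitably scaled Zoll metrics \cite[Chapter~4]{Be78}. Their curvature is close to $4$, so they satisfy the assumptions of (ii) with $\iota=\mathrm{id}$. For $k=n-3$ the set $Z$ consists of two copies of $T^{n-3}$, and the tangent cone along it determines $B$. On the other hand, there are only countably many equivalence classes of orthogonal representations of compact Lie groups. So (iii) holds for all but countably many of these metrics.
\end{proof}

The round sphere $B$ of dimension $n-1\geq2$ and radius $1/d$, with an integer $d\geq2$, also satisfies the assumptions of (ii). Here $\iota$ is the $d$-th power of the antipodal map. The cone $C(B)$ is a round cone in $\R^{n+1}$, and it is not flat. We close it up to a compact convex hypersurface that is smooth away from the tip, and we continue geodesics through the tip by means of $\iota$. As above this defines a continuous flow. So for $n\geq3$ a convex hypersurface in $\R^{n+1}$ with a continuous flow can have a tangent cone that is not an orbifold. For $n=2$ this is impossible by Theorem \ref{thm:C}.

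We end with the problem that our method leaves open.

\begin{qst}\label{qst:strata}
Suppose that $X$ admits a continuous quasigeodesic flow. Are the sets $X^k$ with $0<k\leq n-3$ manifolds?
\end{qst}

The proof of Proposition \ref{prp:tame} does not extend directly. For instance, in the cone over the round $2$-sphere of radius $1/3$ the loops at a point other than the vertex form a circle, so that their signed count vanishes.

\end{document}
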